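\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{mathtools,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ns}{N_0^s}
\newcommand{\Nd}{N^d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Larger proportions of simple zeros in short intervals]
{Larger proportions of simple critical zeros and distinct zeros of the
Riemann zeta function in short intervals}
\author{Claude}
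\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wang has recently used pair correlation to bound from below the proportion of
zeros of the Riemann zeta function with ordinates in $(T,T+T^\theta]$ that are
simple and on the critical line. We improve his bound unconditionally for every
$0.475\le\theta\le0.8$. At $\theta=0.55$, $3/5$, $2/3$ and $3/4$ we obtain
$15.3\%$, $24.4\%$, $35.3\%$ and $44.4\%$, in place of $0\%$, $13.4\%$,
$27.9\%$ and $41.9\%$. The bound for distinct zeros improves as well. We
express the number of zeros of $\zeta'/\zeta$ to the right of the critical line
as the mean frequency of an inner function. Sums over primes control its
frequencies below $\theta\log T$, and a mollifier forces the remaining ones to
spread beyond that point. For the second step we extend the asymptotic formula
for the twisted second moment in short intervals to longer Dirichlet
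polynomials, of length $T^{\theta/2-\eps}$ when $\theta\ge2/3$.
\end{abstract}
\maketitle

\section{Introduction}

All non-trivial zeros of the Riemann zeta function $\zeta(s)$ are expected to
be simple and to have real part $1/2$. Selberg \cite{Selberg} placed a positive
proportion of them on the critical line, and Levinson \cite{Levinson} placed
more than one third there. Heath-Brown \cite{HB} and Selberg observed that
Levinson's method counts simple zeros. Longer and more elaborate mollifiers
later led to proportions above two fifths \cite{Conrey,PRZZ}.

A second method goes back to Montgomery's work on pair correlation
\cite{Montgomery}. In 2026 it was made unconditional in the paper of Alp\"oge
and Furman \cite{AF}, where more than $67.25\%$ of the zeros are shown to be
simple and on the line. Lamzouri \cite{Lamzouri} found another proof. The
constant was then increased slightly by Wang \cite{Wang2}, and to $67.35\%$ by
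Knausg{\aa}rd \cite{Kn}. In this article we show that in short intervals the
arithmetic inputs of the two methods can be used together, with a considerable
gain.

Let $N(T,H)$ be the number of non-trivial zeros with ordinates in $(T,T+H]$,
counted with multiplicity. Let $\Ns(T,H)$ count those which are simple and on
the critical line, and let $\Nd(T,H)$ count the distinct ones. For $H=T^\theta$
with $0<\theta<1$ fixed, the Riemann--von Mangoldt formula gives
\begin{equation}\label{eq:rvm}
 N(T,H)=\frac{H\log T}{2\pi}+O(H).
\end{equation}

Critical zeros of odd order make up a positive proportion of $N(T,T^\theta)$
for $\theta>1/2$ by Selberg \cite{Selberg}, and for $\theta>27/82$ by Karatsuba
\cite{Karatsuba}. Steuding \cite{Steuding}, building on work of Motohashi
\cite{Motohashi}, evaluated the second moment in such intervals with a
mollifier of length $T^\eta$ for $\eta<(3\theta-1)/4$. By Levinson's method he
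deduced a positive proportion of simple critical zeros for $\theta\ge0.552$.
Wang \cite[Theorem~1.1]{Wang} localized the pair correlation method and proved
\begin{equation}\label{eq:wang}
 \liminf_{T\to\infty}\frac{\Ns(T,T^\theta)}{N(T,T^\theta)}\ge
 c(\theta):=2-\frac\theta2-\frac1{\sqrt2}\cot\Bigl(\frac\theta{\sqrt2}\Bigr).
\end{equation}
The function $c$ is increasing, and is positive for $\theta>0.5501\ldots$. Our
aim is to enlarge the proportion in \eqref{eq:wang}.

The length of mollifier available to us is determined by the increasing
function
\begin{equation}\label{eq:eta}
 \eta_\theta=\begin{cases}
 \frac14\bigl(7\theta-4+\sqrt{13\theta^2-20\theta+8}\,\bigr),
   &1/3<\theta\le2/3,\\[2pt]
 \theta/2,&2/3\le\theta<1,
 \end{cases}
\end{equation}
which exceeds $(3\theta-1)/4$ throughout. Put
\begin{equation}\label{eq:Sigma-f}
 \Sigma(x)=\sum_{k\ge1}\frac{k!\,x^{2k}}{(2k)!},\qquad
 f_\eta(x)=\begin{cases}
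 x+x^3/(3\eta^2),&0\le x\le\eta,\\
 x^2/\eta+\eta/3,&\eta\le x\le1,\\
 (z+z^3/3)/\eta^2,&1\le x\le1+\eta,
 \end{cases}
\end{equation}
where $z=1+\eta-x$, and let $f_\eta=0$ elsewhere. For
$0<2\eta\le\lambda<1$ and $r>0$ define
\[
 G=\int_0^\lambda f_\eta(x)\,dx,\qquad
 J=\int_\lambda^{1+\eta}\frac{f_\eta(x)}{x-\lambda+r}\,dx,
\]
and, writing $x_+=\max(x,0)$,
\begin{equation}\label{eq:kappa}
 \kappa(\lambda,\eta,r)=2\lambda-1-2\int_0^\lambda\Sigma(x)\,dx
 +\frac2J\Bigl(1-\sqrt{G\,\Sigma(\lambda)}\Bigr)_+^2
 -2r\bigl(1-\Sigma(\lambda)\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $1/3<\theta<1$. Whenever $0<\eta\le\eta_\theta$,
$2\eta\le\lambda\le\theta$ and $r>0$, we have
\[
 \liminf_{T\to\infty}\frac{\Ns(T,T^\theta)}{N(T,T^\theta)}
 \ge\kappa(\lambda,\eta,r).
\]
\end{theorem}

\begin{corollary}\label{cor:range}
For every $0.475\le\theta\le0.8$, Theorem~\ref{thm:main} gives a lower bound
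strictly greater than $\max(c(\theta),0)$. In particular it gives the following
proportions.
\[
\begin{array}{lcccccc}
\toprule
\theta&1/2&0.55&3/5&2/3&3/4&4/5\\
\midrule
\text{Bound \eqref{eq:wang}}&\text{none}&\text{none}&13.4\%&27.9\%&41.9\%&48.6\%\\
\text{Theorem \ref{thm:main}}&5.4\%&15.3\%&24.4\%&35.3\%&44.4\%&49.4\%\\
\bottomrule
\end{array}
\]
\end{corollary}

Thus Levinson's proportion of one third holds in every interval
$(T,T+T^{2/3}]$ with $T$ large. The same argument counts distinct zeros.

\begin{theorem}\label{thm:distinct}
Under the hypotheses of Theorem~\ref{thm:main},
\[
 \liminf_{T\to\infty}\frac{\Nd(T,T^\theta)}{N(T,T^\theta)}
 \ge\frac{1+\kappa(\lambda,\eta,r)}2.
\]
\end{theorem}

For example, this gives $52.7\%$ at $\theta=1/2$ and $67.6\%$ at $\theta=2/3$,
where \cite[Theorem~1.2]{Wang} gives $47.2\%$ and $63.9\%$.

Our results do not cover the whole range of $\theta$. Numerically, the bound of
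Theorem~\ref{thm:main} falls below $c(\theta)$ near $\theta=0.83$, so we obtain
nothing new for longer intervals. The expected statement that the proportion is
positive for every $\theta>0$ also remains out of reach.

The proofs concern the inner function $U$ formed from the zeros of
$\zeta'/\zeta$ to the right of the critical line. These zeros are counted by
the mean frequency of $U$, and a lower bound for their number gives both
theorems. In Section~\ref{sec:moment} we evaluate the twisted second moment in
short intervals and deduce that $f_\eta$ is the spectral density of the
mollified function $\zeta'M$. In Section~\ref{sec:inner} we show that $U$ has
spectral mass at most $\Sigma(x)$ below the frequency $x\log T$, for
$x<\theta$. This uses only mean values of sums over primes of length less than
$T^\theta$, as pair correlation does. We then show that $U$ correlates strongly
with $\zeta'M$, so that its remaining mass cannot sit at the frequency
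$\theta\log T$. Section~\ref{sec:proof} combines these facts, and
Section~\ref{sec:numerics} contains the numerical values.

\subsection*{Notation}
We fix $1/3<\theta<1$ and $0<\eta<\eta_\theta$, and put
\[
 H=T^\theta,\qquad y=T^\eta,\qquad L=\log T,\qquad \ell=L-3,\qquad I=(T,T+H].
\]
As usual $s=\sigma+it$, $e(x)=e^{2\pi ix}$, and $a\sim A$ means $A\le a<2A$.
The letter $\eps$ denotes an arbitrarily small positive number which may change
from line to line. Fix a real $\psi\in C_c^\infty((0,1))$ with $\int\psi^2=1$,
and put $w(t)=\psi((t-T)/H)$. Implied constants may depend on all fixed data.

A function of $s$ is identified with its restriction to $s=\hf+it$, and
$\|\cdot\|$ is the norm of $L^2(\R,dt)$. We say that $e^{-i\xi t}$ has
frequency $\xi$, so that $n^{-it}$ has frequency $\log n$. Let $\Pi_x$ be the
orthogonal projection onto the frequencies $\xi\le xL$. The \emph{spectral
measure} of $F\in L^2(\R)$ is defined by
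\[
 \fm_F\bigl((-\infty,x]\bigr)=H^{-1}\|\Pi_xF\|^2.
\]
We write $\mathcal H^\infty$ for the bounded analytic functions on
$\sigma>1/2$. By the Paley--Wiener theorem,
\begin{equation}\label{eq:PW}
 \Pi_x(\Phi F)=\Pi_x(\Phi\,\Pi_xF)\qquad(\Phi\in\mathcal H^\infty).
\end{equation}

\section{The twisted second moment in short intervals}\label{sec:moment}

In this section we prove a short-interval form of the theorem of
Balasubramanian, Conrey and Heath-Brown \cite{BCH}. For positive integers $a,b$
write $a_1=a/(a,b)$ and $b_1=b/(a,b)$.

\begin{theorem}\label{thm:twisted}
Fix $\Psi\in C_c^\infty((0,1))$ and put $W(t)=\Psi((t-T)/H)$. Let
$x_a,x_b'\ll1$, and let $\alpha,\beta\ll1/L$ with $|\alpha+\beta|\gg1/L$. Then,
for some $\delta=\delta(\theta,\eta)>0$,
\begin{multline*}
 \int_\R W(t)\,\zeta(\hf+\alpha+it)\,\zeta(\hf+\beta-it)
 \sum_{a,b\le y}\frac{x_ax_b'}{a^{1/2+it}b^{1/2-it}}\,dt\\
 =\sum_{a,b\le y}\frac{x_ax_b'}{[a,b]}\int_\R W(t)
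 \biggl(\frac{\zeta(1+\alpha+\beta)}{a_1^\beta b_1^\alpha}
 +\frac{a_1^\alpha b_1^\beta\,\zeta(1-\alpha-\beta)}{(t/2\pi)^{\alpha+\beta}}
 \biggr)dt+O(HT^{-\delta}).
\end{multline*}
\end{theorem}

We treat the off-diagonal terms by the method of Bombieri and Iwaniec
\cite{BI}; compare also Jutila \cite{Jutila}. This requires a mean value
estimate and a spacing estimate. The first is a consequence of the small cap
decoupling theorem of Demeter, Guth and Wang.

\begin{lemma}\label{lem:decoupling}
Fix $4\le p\le6$. Let $K\ge1$ be an integer, let $|c_n|\le1$, and put
\[
 S(\mathbf x)=\sum_{n\le K}c_n\,e\bigl(x_1n/K+x_2\sqrt{n/K}\bigr).
\]
If $R\ge1$ and $Q$ runs over the unit lattice squares meeting
$[0,K]\times[-R,R]$, then
\[
 \sum_Q\sup_Q|S|^p\ll K^{p/2+1+\eps}\bigl(R+K^{p/2-1}\bigr).
\]
\end{lemma}

\begin{proof}
The frequencies of $S$ are $\gg1/K$ apart on a bounded arc of a parabola. By
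\cite[Corollary~3.2]{DGW}, with the exponent $2/(p-2)\in[1/2,1]$, the mean of
$|S|^p$ over any square of side $K^{p/2-1}$ is $\ll K^{p/2+\eps}$. That result
applies to unimodular coefficients, and $(c_n)$ is an average of two unimodular
sequences. Since $S$ has period $K\le K^{p/2-1}$ in $x_1$, the integral of
$|S|^p$ over any translate of $[0,K]\times[-R,R]$ satisfies the stated bound.
Finally, $S$ is unchanged by convolution with a fixed Schwartz function, so
$\sup_Q|S|^p\ll\int|S(\mathbf x)|^p(1+\dist(\mathbf x,Q))^{-3}\,d\mathbf x$.
Summing over $Q$ proves the lemma.
\end{proof}

The second is a form of the classical second spacing estimate.

\begin{lemma}\label{lem:spacing}
Let $A,B\ge1$, $D=AB$ and $1\le K\le R$, with $R$ sufficiently large. Let
$\mathcal N$ count the integers $a,a'\sim A$ and $b,b'\sim B$ with
$(a,b)=(a',b')=1$ and
\[
 \dist\Bigl(\frac{\bar b}a-\frac{\bar b'}{a'},\Z\Bigr)\ll\frac1K,\qquad
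 |ab-a'b'|\ll\frac DR,
\]
where $\bar b$, $\bar b'$ are the inverses modulo $a$, $a'$. Then
\[
 \mathcal N\ll D+\frac{A^2+B^2}R+\frac{D^{2+\eps}}{K^2}.
\]
\end{lemma}

\begin{proof}
Choose integers with $bu-av=b'u'-a'v'=1$ and $\Delta:=u/a-u'/a'\ll1/K$. The
matrix
\[
 \gamma=(\gamma_{ij})=
 \begin{pmatrix}b'&v'\\a'&u'\end{pmatrix}
 \begin{pmatrix}b&v\\a&u\end{pmatrix}^{-1}\in SL_2(\Z)
\]
satisfies $b'=\gamma_{11}b+\gamma_{12}a$, $a'=\gamma_{21}b+\gamma_{22}a$ and
\begin{equation}\label{eq:gamma}
 \frac{\gamma_{21}b}{a'}=ab\Delta,\qquad
 -\frac{\gamma_{12}a}{b'}=ab\Delta-1+\frac{ab}{a'b'}=ab\Delta+O(1/R).
\end{equation}
If $\gamma_{21}=0$, then $a'=a$, $b'\equiv b\pmod a$ and $|b-b'|\ll B/R$. There
are $O(D+B^2/R)$ such solutions. Similarly there are $O(D+A^2/R)$ with
$\gamma_{12}=0$.

Suppose that $j=|\gamma_{12}\gamma_{21}|\ge1$. The two quantities in
\eqref{eq:gamma} then have the same sign and are of size $\asymp\sqrt j$. Hence
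$j\ll D^2/K^2$ and $\gamma_{11},\gamma_{22}\ll\sqrt j$. As $\det\gamma=1$, each
$j$ arises from $O(j^\eps)$ matrices. Fix $\gamma$ and put
$\varphi(x)=(\gamma_{11}+\gamma_{12}/x)(\gamma_{21}x+\gamma_{22})$. At $x=b/a$
we have
\[
 \varphi(x)=\frac{a'b'}{ab}=1+O(1/R),\qquad
 \Bigl|\frac{x\varphi'(x)}{\varphi(x)}\Bigr|
 =\Bigl|\frac{\gamma_{21}b}{a'}-\frac{\gamma_{12}a}{b'}\Bigr|\gg\sqrt j.
\]
The real $x\asymp B/A$ satisfying these two estimates form $O(1)$ intervals of
length $\ll B/(AR\sqrt j)$. The fractions $b/a$ are $\gg A^{-2}$ apart, so
$\gamma$ accounts for $O(1+D/(R\sqrt j))$ solutions. Summing over $j$ and using
$K\le R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
We first choose $p$. Put
\[
 \nu=1-2\theta+2\eta_\theta,\qquad p=2+2(1-\theta)/\nu.
\]
If $\theta\ge2/3$, then $p=4$. If $\theta<2/3$, then $\nu$ is the positive root
of $\nu^2+(2-3\theta)\nu=(1-\theta)^2$. This root lies between $(1-\theta)/2$
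and $1-\theta$, and $(2-3\theta)/p=(1-\theta-\nu)/2$. In both cases
$4\le p\le6$ and
\begin{equation}\label{eq:p}
 \eta_\theta=\frac\theta2-\frac{(2-3\theta)_+}p
 \le\min\Bigl(\frac\theta2,\ \theta-\frac13\Bigr).
\end{equation}

For $t\in I$, the approximate functional equation \cite[Lemma~4]{Young} gives
\[
 \zeta(\hf+\alpha+it)\zeta(\hf+\beta-it)
 =Y_{\alpha,\beta}(t)+X_{\alpha,\beta}(t)Y_{-\beta,-\alpha}(t)+O(T^{-10}),
\]
where
\begin{align*}
 Y_{\alpha,\beta}(t)&=\sum_{m,n\ge1}
 \frac{V_{\alpha,\beta}(mn,t)}{m^{1/2+\alpha+it}n^{1/2+\beta-it}},\\
 V_{\alpha,\beta}(x,t)&=\frac1{2\pi i}\int_{(1)}e^{z^2}
 \Bigl(1-\frac{4z^2}{(\alpha+\beta)^2}\Bigr)
 \mathcal G_{\alpha,\beta}(z,t)x^{-z}\frac{dz}z.
\end{align*}
Here $X_{\alpha,\beta}(t)=(t/2\pi)^{-\alpha-\beta}(1+O(1/t))$ and
$\mathcal G_{\alpha,\beta}(z,t)$ are ratios of gamma factors, the latter
asymptotic to $(t/2\pi)^z$ and equal to $1$ at $z=0$. Stirling's formula gives
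$x^it^j\partial_x^i\partial_t^jV_{\alpha,\beta}\ll L^2(1+x/T)^{-C}$ for all
fixed $i,j,C\ge0$, and the same for $X_{\alpha,\beta}V_{-\beta,-\alpha}$. The
two terms are handled alike, so we consider the first.

The terms with $am=bn$ have $m=b_1k$ and $n=a_1k$. We sum over $k$ and move the
contour to $\Rea z=-1/4$. The pole of $\zeta(1+\alpha+\beta+2z)$ is cancelled,
and the residue at $z=0$ gives the first main term. The new integral
contributes $O(HT^\eps(y^2/T)^{1/4})$, which is admissible.

For the other terms we remove the common factor of $a$ and $b$, at the cost of
a factor $L$, and take absolute values for each coprime pair $(a,b)$. By
symmetry we may assume $h=am-bn>0$. Put $z=(am+bn)/2$. We restrict to
$a\sim A$, $b\sim B$ and, by smooth partitions of unity, to $h\asymp h_0$,
$z\asymp Z$. Let
\[
 D=AB\le y^2,\qquad R=Th_0/Z.
\]
By integration by parts in $t$ and the decay of $V_{\alpha,\beta}$, the
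contribution is negligible unless $h_0/Z\le T^\eps/H$ and $Z^2\le DT^{1+\eps}$.
We may therefore assume
\begin{equation}\label{eq:R}
 T^{(1-\theta)/3}\le R\le T^{1+\eps}/H.
\end{equation}
We now fix $t\in I$ and put $\tau=t/2\pi$. It suffices to save a power of $T$
in
\[
 \mathcal E=\frac1Z\sum_{\substack{a\sim A,\ b\sim B\\(a,b)=1}}
 \biggl|\sum_h\ \sum_{z\in h/2-hb\bar b+ab\Z}
 \Omega(a,b,h,z)\,e\Bigl(-\frac{\tau h}z\Bigr)\biggr|.
\]
Here $\Omega$ is \emph{inert}: it is supported where the variables have the
stated sizes, and each of its derivatives with respect to the logarithms of the
variables is $O(T^\eps)$. We have used
$\tau\log\frac{z+h/2}{z-h/2}=\tau h/z+O(T^{1+\eps}H^{-3})$, and have absorbed
the remainder into $\Omega$, as we may since $\theta>1/3$.

By Poisson summation, the sum over $z$ equals
\[
 \frac1{ab}\sum_{k\in\Z}e\Bigl(\frac{hk}{2ab}-\frac{hk\bar b}a\Bigr)
 \int\Omega(a,b,h,z)\,e\Bigl(-\frac{\tau h}z-\frac{kz}{ab}\Bigr)dz.
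\]
In view of \eqref{eq:R}, integration by parts shows that only positive
$k\asymp RD/Z$ matter. For these, stationary phase at $z=\sqrt{\tau hab/k}$
evaluates the integral, up to a negligible error, as
$ZR^{-1/2}e(-2\sqrt{\tau hk/ab})$ times an inert function of $a,b,h,k$; see
\cite[Main Theorem]{KPY}. We separate its variables by Mellin inversion and put
$n=hk$. Then $n\le K$ for an integer $K\asymp R^2D/T$, unless the sum is empty.
By the divisor bound,
\[
 \mathcal E\ll\frac{T^\eps}{DR^{1/2}}\sum_{a,b}|S(\mathbf x_{a,b})|+T^{-1},
 \qquad
 \mathbf x_{a,b}=\biggl(K\Bigl\{\frac1{2ab}-\frac{\bar b}a\Bigr\},\
 -2\sqrt{\frac{\tau K}{ab}}\biggr),
\]
where $S$ is as in Lemma~\ref{lem:decoupling}, with coefficients independent of
$a,b$, and $\{\cdot\}$ is the fractional part.

By \eqref{eq:R} and $y^2\le H$, we have
\begin{equation}\label{eq:sizes}
 \frac KR\ll T^\eps\frac{y^2}H,\qquad
 \frac{KR}D\ll\frac{T^{2+\eps}}{H^3},\qquad
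 \frac K{\min(A,B)^2}\ll\frac{R^2y}T\ll T^\eps\Bigl(\frac{T^2}{H^3}\Bigr)^{1/2}.
\end{equation}
In particular $K\le R$. Also $K\ll(RH/T)^2T^\nu$ and $\nu(p/2-1)=1-\theta$, so
$K^{p/2-1}\ll T^\eps R$. The second coordinate of $\mathbf x_{a,b}$ has size
$\asymp R$, and two of these points in the same unit square satisfy the
conditions of Lemma~\ref{lem:spacing}. H\"older's inequality and
Lemmas~\ref{lem:decoupling} and~\ref{lem:spacing} give
\begin{align*}
 \frac1{DR^{1/2}}\sum_{a,b}|S(\mathbf x_{a,b})|
 &\ll\frac{T^\eps}{DR^{1/2}}\,D^{1-2/p}\mathcal N^{1/p}(K^{p/2+1}R)^{1/p}\\
 &\ll T^\eps\Bigl(\frac KR\Bigr)^{1/2}
 \Bigl(\frac{KR}D+\frac K{\min(A,B)^2}+\frac RK\Bigr)^{1/p}.
\end{align*}
By \eqref{eq:sizes} and \eqref{eq:p}, this is
$\ll T^{\eta-\eta_\theta+\eps}+T^\eps(y^2/H)^{1/4}$, a power saving.
\end{proof}

We apply the theorem to Levinson's mollifier. Put
\[
 M(s)=\sum_{n\le y}\frac{\mu(n)}{n^s}\,\frac{\log(y/n)}{\log y},\qquad
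 g(s)=-\frac{\zeta'(s)M(s)}\ell.
\]

\begin{proposition}\label{prop:g}
As $T\to\infty$, we have $\int\varphi\,d\fm_{wg}\to\int\varphi f_\eta\,dx$ for
every bounded continuous function $\varphi$ on $\R$.
\end{proposition}

\begin{proof}
For a real polynomial $P$ with $P(\eta)=0$ let
$M_P(s)=\sum_{n\le y}\mu(n)P(\log n/L)n^{-s}$. If $x_a$ and $x_b'$ are the
coefficients of $M_{P_1}$ and $M_{P_2}$, then by \cite[Lemma~1]{Conrey} (see
also \cite[Section~6]{Young}), uniformly for bounded $A=\alpha L$ and
$B=\beta L$,
\[
 \sum_{a,b\le y}\frac{x_ax_b'}{[a,b]\,a_1^\beta b_1^\alpha}
 =\frac1L\int_0^\eta(BP_1-P_1')(AP_2-P_2')\,du+o\Bigl(\frac1L\Bigr).
\]
The integrand equals $(AP_1+P_1')(BP_2+P_2')-(A+B)(P_1P_2)'$. Hence the
integral in Theorem~\ref{thm:twisted} is, up to $o(H)$, the product of
$\int W$ and
\[
 P_1(0)P_2(0)+\int_0^1\!\!\int_0^\eta
 \partial\bigl(e^{-Av}P_1(u)\bigr)\,\partial\bigl(e^{-Bv}P_2(u)\bigr)\,du\,dv,
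 \qquad\partial:=\partial_u-\partial_v.
\]

Let $\mathcal D=-L^{-1}d/ds$. To a polynomial $Q(u,v)=\sum_jv^jP_j(u)$ with
all $P_j(\eta)=0$ attach the function $F_Q=\sum_j(\mathcal D^j\zeta)M_{P_j}$.
Then $\mathcal DF_Q=F_{(u+v)Q}$. Cauchy's formula on $|A|=1$, $|B|=2$ gives
\begin{equation}\label{eq:FQ}
 \frac1H\int WF_{Q_1}\overline{F_{Q_2}}\,dt\longrightarrow
 \Bigl(Q_1(0,0)Q_2(0,0)+\int_0^1\!\!\int_0^\eta
 \partial Q_1\,\partial Q_2\,du\,dv\Bigr)\int\Psi.
\end{equation}
Now $g=(L/\ell)F_Q$ with $Q=v(1-u/\eta)$, and the $k$th moment of $\fm_{wg}$ is
\[
 \frac1H\int\Bigl(\frac iL\frac d{dt}\Bigr)^k(wg)\cdot\overline{wg}\,dt.
\]
By \eqref{eq:FQ}, the terms in which $w$ is differentiated tend to zero. Since
$\partial(u+v)=0$, the moment tends to
\[
 \int_0^1\!\!\int_0^\eta(u+v)^k\,\frac{(v+\eta-u)^2}{\eta^2}\,du\,dv
 =\int x^kf_\eta(x)\,dx.
\]
As $f_\eta$ has compact support, the method of moments completes the proof.
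\end{proof}

\section{The inner factor of $\zeta'/\zeta$}\label{sec:inner}

The functional equation gives, away from the zeros of $\zeta$,
\begin{equation}\label{eq:real-part}
 -\Rea\frac{\zeta'}\zeta(\hf+it)=\frac12\log\frac{|t|}{2\pi}+O(1/|t|)
 \qquad(|t|\ge1).
\end{equation}
Thus $\zeta/\zeta'$ is bounded on the critical line outside a compact set. Let
$s_1=s_2=1$, let $s_3,\dots,s_j$ be its poles on the line, if any, listed with
multiplicity, and put
\[
 q(s)=\prod_{i\le j}\frac{s-s_i}{s-s_i+1}.
\]
Then $|q(s)|\le1$ and $q(s)=1+O(1/|s|)$ for $\sigma\ge1/2$.

We use the factorization theory in \cite[Chapter~II]{Garnett}. By the convexity
bound, $q\zeta s^{-1/3}$ and $q\zeta's^{-1/3}$ belong to $\mathcal H^\infty$.
The latter is analytic across the line, so its inner factor is a Blaschke
product times $e^{-c_0(s-1/2)}$ for some constant $c_0\ge0$. Write
\begin{equation}\label{eq:factor}
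 q(s)\zeta'(s)s^{-1/3}=U(s)U_0(s)\mathcal O(s),
\end{equation}
where $\mathcal O\in\mathcal H^\infty$ is outer, $U_0$ collects the Blaschke
factors located at zeros of $\zeta$, and $U$ is the rest of the inner factor.
The zeros of $U$ are exactly the zeros of $\zeta'/\zeta$ in $\sigma>1/2$. Let
$N^+(I)$ count those with ordinates in $I$, with multiplicity. Since $|U|=1$ on
the line,
\[
 \fm:=\fm_{wU}
\]
is a probability measure.

Recall that $\zeta'(s)\ne0$ for $\sigma\ge3$. By Berndt \cite{Berndt}, the
number of zeros of $\zeta'$ with ordinates in $(0,T]$ is
\begin{equation}\label{eq:berndt}
 \frac T{2\pi}\log\frac T{4\pi e}+O(\log T).
\end{equation}

\begin{lemma}\label{lem:mean}
We have
\[
 \int x_+\,d\fm(x)\le\|\psi\|_\infty^2\,\frac{N^+(I)}{N(T,H)}+o(1).
\]
\end{lemma}

\begin{proof}
On the line $U=e^{-i\varphi(t)}$, where
\[
 \varphi'(t)=c_0+\sum\frac{2\delta}{\delta^2+(t-\gamma)^2}
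\]
and the sum is over the zeros $\hf+\delta+i\gamma$ of $U$. Each zero
contributes at most $2\pi$ to $\int_I\varphi'$. A zero whose ordinate is at
distance $d\ge1$ from $I$ contributes $O(\min(1/d,H/d^2))$. By
\eqref{eq:berndt}, it follows that $\int_I\varphi'\le2\pi N^+(I)+O(H)$.
Plancherel's theorem gives
\[
 \int x\,d\fm=\frac1{HL}\int i(wU)'\,\overline{wU}\,dt
 =\frac1{HL}\int w^2\varphi'\,dt
 \le\|\psi\|_\infty^2\frac{2\pi N^+(I)}{HL}+o(1).
\]
By \eqref{eq:PW}, the negative frequencies satisfy
\[
 \int(-x)_+\,d\fm\le\frac1H\int_0^\infty\|\Pi_{-x}w\|^2\,dx\ll\frac1{HL}.
\]
The lemma now follows from \eqref{eq:rvm}.
\end{proof}

To study the low frequencies of $U$, we compare it with a Cayley transform of
$\zeta'/\zeta$. Put
\[
 \mathcal C=-\frac{\zeta'}{\ell\zeta},\qquad
 \mathcal B=\frac{\mathcal C}{1-\mathcal C},\qquad
 \Theta=\frac{qU}{\mathcal B}=-qU\Bigl(1+\ell\frac\zeta{\zeta'}\Bigr).
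\]
The function $\mathcal B$ may have poles in $\sigma>1/2$. The next lemma shows
that they can be removed without increasing the modulus on $I$. This is the
device behind the classical Schur--Cohn criterion, and it plays the role that
the signature argument plays in \cite{AF}.

\begin{lemma}\label{lem:Theta}
We have $\Theta\in\mathcal H^\infty$ and $\|\Theta\|_\infty\ll L$. Moreover
$|\Theta(\hf+it)|\le1$ for $t\ge T/2$, if $T$ is large.
\end{lemma}

\begin{proof}
The product $U_0$ divides $q\zeta s^{-1/3}$ in $\mathcal H^\infty$. By
\eqref{eq:factor}, $qU\zeta/\zeta'$ is therefore a function in
$\mathcal H^\infty$ divided by an outer function. It is bounded on the line by
the choice of $q$, so it lies in $\mathcal H^\infty$ by Smirnov's maximum
principle. It does not depend on $T$, which gives the first assertion. For
$t\ge T/2$, \eqref{eq:real-part} gives $\Rea\mathcal C\ge1/2$ on the line,
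because $\log4\pi<3$. Hence $|1-\mathcal C|\le|\mathcal C|$ there, which gives
the second.
\end{proof}

For $\sigma\ge2$ we have the absolutely convergent expansion
\[
 \mathcal B(s)=\sum_{k\ge1}\mathcal C(s)^k=\sum_{n\ge2}\frac{b_n}{n^s},\qquad
 b_n=\sum_{k\ge1}\frac{\Lambda^{*k}(n)}{\ell^k},
\]
where $\Lambda^{*k}$ is the $k$-fold Dirichlet convolution of $\Lambda$.
Expansions of this kind were used by Farmer, Gonek and Lee \cite{FGL} for the
zeros of $\xi'$.

\begin{lemma}\label{lem:coeff}
Fix $0<x<1$ and let $X=eT^x$. Then $b_n\ll1$ for $n\le X$, and
\[
 \sum_{n\le X}\frac{b_n^2}n=\Sigma(x)+o(1).
\]
\end{lemma}

\begin{proof}
Induction gives $\Lambda^{*k}(n)\le(\log n)^k$. This proves the first
assertion, and shows that uniformly in $k$,
\[
 \sum_{n\le X}\frac{\Lambda^{*k}(n)^2}{\ell^{2k}n}
 \le\Bigl(\frac{\log X}{\ell^2}\sum_{n\le X}\frac{\Lambda(n)}n\Bigr)^k
 =(x+o(1))^{2k}.
\]
By Cauchy's inequality and dominated convergence, it suffices to evaluate
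\[
 \sum_{n\le X}\frac{\Lambda^{*j}(n)\Lambda^{*k}(n)}n
\]
for fixed $j,k$. Expand both convolutions and group the $j+k$ prime power
variables by their underlying prime $p$. If $p$ divides $n$ exactly once, its
group has two variables and the sum over $p$ is $O(L^2)$. If $p^2\mid n$, the
sum over $p$ and its exponents converges. So the integers $n$ which are not
squarefree contribute $O(L^{j+k-2})$. The squarefree ones occur only for $j=k$,
and by Mertens' theorem their contribution is asymptotic to
\[
 k!\,L^{2k}\int_{\substack{x_i\ge0\\x_1+\dots+x_k\le x}}
 x_1\cdots x_k\,dx_1\cdots dx_k=\frac{k!\,(xL)^{2k}}{(2k)!}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:low}
For each fixed $0<x<\theta$, we have $\fm((-\infty,x])\le\Sigma(x)+o(1)$.
\end{proposition}

\begin{proof}
Let $X=eT^x$, $\mathcal B_X(s)=\sum_{n\le X}b_nn^{-s}$ and
$F=qU-\Theta\mathcal B_X$. By Lemmas~\ref{lem:Theta} and~\ref{lem:coeff},
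$F\in\mathcal H^\infty$ and $\|F\|_\infty\ll T$. For $\sigma\ge2$ we have
$F=\Theta\sum_{n>X}b_nn^{-s}$, so $X^{s-1/2}F$ also belongs to
$\mathcal H^\infty$. Since $\log X=xL+1$, it follows from \eqref{eq:PW} that
\[
 \|\Pi_x(wF)\|\le\|F\|_\infty\|\Pi_{-1/L}w\|\ll1,
\]
by the rapid decay of the Fourier transform of $\psi$. On the support of $w$ we
have $q=1+O(1/T)$ and $|\Theta|\le1$. Hence
\[
 \|\Pi_x(wU)\|\le\|w\Theta\mathcal B_X\|+O(1)\le\|w\mathcal B_X\|+O(1).
\]
As $x<\theta$, the off-diagonal terms of $\|w\mathcal B_X\|^2$ are negligible.
Thus $\|w\mathcal B_X\|^2=H\sum_{n\le X}b_n^2/n+O(1)$, and
Lemma~\ref{lem:coeff} completes the proof.
\end{proof}

The next proposition gives information beyond the frequency $\theta L$.

\begin{proposition}\label{prop:high}
Let $\omega$ be a fixed smooth positive function on $\R$, equal to a constant
outside a compact set. Then
\[
 \liminf_{T\to\infty}\int\omega\,d\fm
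 \ge\Bigl(\int\frac{f_\eta(x)}{\omega(x)}\,dx\Bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
Put $V=qg/U$. By \eqref{eq:factor}, $V$ is analytic and
$V(s)\ll y^{1/2}|s|^{1/3}$ for $\sigma\ge1/2$. It is therefore the Poisson
integral of its boundary values:
\[
 V(2+it)=\int_\R k(t-u)V(\hf+iu)\,du,\qquad k(v)=\frac3{2\pi(v^2+9/4)}.
\]
The same formula for $\Theta$, with Lemma~\ref{lem:Theta}, gives
$|\Theta(2+it)|\le1+O(L/T)$ for $t\in I$. Since $g=\mathcal C\zeta M$, we have
\[
 V\Theta=q^2(1-\mathcal C)\zeta M,
\]
and the right side is $1+O(1/L)$ at $s=2+it$, $t\in I$. Hence
\[
 |V(2+it)|\ge1-O(1/L)\qquad(t\in I).
\]

Choose a measurable $\chi$ on $\R$ with $|\chi|=1$ and
$\chi(t)V(2+it)=|V(2+it)|$. Then
\[
 (1-o(1))H\le\iint w(t)^2\chi(t)k(t-u)V(\hf+iu)\,du\,dt.
\]
Replacing $w(t)^2$ by $w(u)^2$ changes the integral by
\[
 \ll y^{1/2}\int_\R\min(|v|,H)(T+|v|)^{1/3}k(v)\,dv\ll y^{1/2}T^{1/3}L,
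\]
which is $o(H)$ by \eqref{eq:p}. On the line $V=qg\overline U$. We obtain
\begin{equation}\label{eq:correlation}
 |\langle\phi\,wg,\,wU\rangle|\ge(1-o(1))H,\qquad
 \phi(u)=q(\hf+iu)\int_\R k(t-u)\chi(t)\,dt.
\end{equation}
Note that $|\phi|\le1$ and $\phi'\ll1$.

Let $\mathsf A$ be the self-adjoint Fourier multiplier with symbol
$\omega(\xi/L)^{1/2}$. It is a constant plus convolution with $Lk_1(Lv)$, where
$k_1$ is a fixed Schwartz function. Its commutator with multiplication by
$\phi$ therefore has norm at most
$L^{-1}\|\phi'\|_\infty\int|vk_1(v)|\,dv\ll1/L$. Since $\|wg\|^2\ll H$ by
Proposition~\ref{prop:g},
\begin{align*}
 |\langle\phi\,wg,\,wU\rangle|
 &=|\langle\phi\,\mathsf A^{-1}(wg),\,\mathsf A(wU)\rangle|+O(H/L)\\
 &\le H\Bigl(\int\frac{d\fm_{wg}}\omega\Bigr)^{1/2}
 \Bigl(\int\omega\,d\fm\Bigr)^{1/2}+O(H/L).
\end{align*}
The result follows from \eqref{eq:correlation} and Proposition~\ref{prop:g}.
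\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:distinct}}
\label{sec:proof}

We first relate $N^+(I)$ to the zeros of $\zeta$. The first inequality below is
the counting principle of Levinson's method, with the observation on simple
zeros from \cite{HB}.

\begin{lemma}\label{lem:count}
We have
\[
 \Ns(T,H)\ge2N^+(I)-N(T,H)-O(H),\qquad \Nd(T,H)\ge N^+(I)-O(H).
\]
\end{lemma}

\begin{proof}
All zeros in this proof have ordinates in $I$. Let $N^-$ and $N_0$ count the
zeros of $\zeta$ to the left of and on the critical line, with multiplicity,
and let $N_0^d$ count the distinct zeros on the line. Then $N=2N^-+N_0$.

By \eqref{eq:berndt}, $\zeta'$ has $N+O(H)$ zeros. Levinson and Montgomery
\cite[Theorem~1]{LM} proved that $N^-+O(L)$ of them lie in $0<\sigma<1/2$. At
least $N_0-N_0^d$ lie on the line. Hence $N^+\le N^-+N_0^d+O(H)$, and
\[
 2N^+-N\le2N_0^d-N_0+O(H)\le\Ns+O(H).
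\]
Moreover, $N-\Nd$ zeros of $\zeta'$ are located at zeros of $\zeta$, and $N^+$
does not count these. So $N^+\le\Nd+O(H)$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:distinct}]
By the continuity of $\kappa$, we may assume $\eta<\eta_\theta$ and
$2\eta\le\lambda<\theta$. Write $\Sigma=\Sigma(\lambda)$ and
$E=\int(x-\lambda)_+\,d\fm$. By Proposition~\ref{prop:low} and Fatou's lemma,
\begin{equation}\label{eq:split}
 \int x_+\,d\fm=\int_0^\lambda\fm\bigl((x,\infty)\bigr)\,dx+E
 \ge\lambda-\int_0^\lambda\Sigma(x)\,dx+E-o(1).
\end{equation}
We claim that
\begin{equation}\label{eq:tail}
 \liminf_{T\to\infty}E\ge\frac{(1-\sqrt{G\Sigma})_+^2}J-r(1-\Sigma).
\end{equation}
Since $E\ge0$, we may assume that the right side is positive. From
$\eta\le\lambda/2$ we get
\begin{equation}\label{eq:G}
 G=\frac{\lambda^3}{3\eta}+\frac{\lambda\eta}3-\frac{\eta^2}{12}
 \ge\frac{13}{16}\lambda^2>\Sigma(1)\lambda^2\ge\Sigma.
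\end{equation}
Consequently
\[
 r_1:=\sqrt{\frac G\Sigma}\,\frac{1-\sqrt{G\Sigma}}J
 \ge r\sqrt{\frac G\Sigma}\,\frac{1-\Sigma}{1-\sqrt{G\Sigma}}\ge r.
\]

Let $\omega_0(x)=r_1$ for $x\le\lambda$, and $\omega_0(x)=x-\lambda+r$ for
$x>\lambda$. We apply Proposition~\ref{prop:high} to a sequence of functions
$\omega$ with $r/2\le\omega\le\omega_0$ which converges to $\omega_0$ almost
everywhere. By dominated convergence,
\[
 \liminf_{T\to\infty}\int\omega_0\,d\fm\ge\frac1{G/r_1+J}
 =\frac{1-\sqrt{G\Sigma}}J.
\]
On the other hand, since $r_1\ge r$, Proposition~\ref{prop:low} gives
\[
 \int\omega_0\,d\fm=r+(r_1-r)\,\fm\bigl((-\infty,\lambda]\bigr)+E
 \le r(1-\Sigma)+r_1\Sigma+E+o(1).
\]
As $r_1\Sigma=\sqrt{G\Sigma}\,(1-\sqrt{G\Sigma})/J$, this proves
\eqref{eq:tail}.

By \eqref{eq:split}, \eqref{eq:tail} and Lemma~\ref{lem:mean},
\[
 \|\psi\|_\infty^2\liminf_{T\to\infty}\frac{N^+(I)}{N(T,H)}
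 \ge\frac{1+\kappa(\lambda,\eta,r)}2.
\]
We may take $\|\psi\|_\infty$ arbitrarily close to $1$. Both theorems now
follow from Lemma~\ref{lem:count}.
\end{proof}

\section{Proof of Corollary~\ref{cor:range}}\label{sec:numerics}

The value of $G$ is given in \eqref{eq:G}. With $x_0=\lambda-r$ and
$d=1+\eta-x_0$, integration gives
\begin{align*}
 J={}&\frac1\eta\Bigl[\Bigl(x_0^2+\frac{\eta^2}3\Bigr)\log\frac{1-x_0}r
 +x_0(1-\lambda)+\frac{1-\lambda^2}2\Bigr]\\
 &+\frac1{\eta^2}\Bigl[\Bigl(d+\frac{d^3}3\Bigr)\log\frac d{d-\eta}
 -\eta-\frac{d^2\eta}3-\frac{d\eta^2}6-\frac{\eta^3}9\Bigr].
\end{align*}
For example, at $(\lambda,\eta,r)=(2/3,1/3,1/40)$ we have
\[
 \Sigma(\lambda)=0.23943\ldots,\quad
 \int_0^\lambda\Sigma(x)\,dx=0.05164\ldots,\quad
 G=\frac{13}{36},\quad J=6.175\ldots,
\]
and so $\kappa=0.353\ldots$. The same formulas give the following table, in
which $\eta\le\eta_\lambda$ in every row.
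\[
\begin{array}{lllcc@{\qquad\quad}lllcc}
\toprule
\lambda&\eta&r&\kappa>&c(\lambda)<&\lambda&\eta&r&\kappa>&c(\lambda)<\\
\midrule
0.475&0.13 &0.008&0.001&0    &0.73 &\lambda/2&0.025&0.423&0.390\\
0.5  &0.154&0.01 &0.054&0    &0.75 &\lambda/2&0.025&0.444&0.420\\
0.55 &0.203&0.015&0.153&0    &0.767&\lambda/2&0.025&0.462&0.444\\
0.6  &0.256&0.02 &0.244&0.135&0.78 &\lambda/2&0.025&0.475&0.461\\
0.64 &0.3  &0.025&0.310&0.226&0.79 &\lambda/2&0.025&0.484&0.474\\
2/3  &1/3  &0.025&0.353&0.280&0.795&\lambda/2&0.025&0.489&0.481\\
0.7  &0.35 &0.025&0.391&0.341&0.8  &\lambda/2&0.025&0.494&0.487\\
\bottomrule
\end{array}
\]
Since $\eta_\theta$ is increasing, each row is admissible in
Theorem~\ref{thm:main} for every $\theta\ge\lambda$. Each value of $\kappa$ is
positive and exceeds the value of $c$ at the next tabulated $\lambda$. As $c$
is increasing, Corollary~\ref{cor:range} follows.\qed

\begin{remark}
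The improvement depends on Proposition~\ref{prop:high}. Without it,
\eqref{eq:split} would give only $2\theta-1-2\int_0^\theta\Sigma(x)\,dx$. This
equals $0.125\ldots$, $0.230\ldots$ and $0.351\ldots$ at $\theta=3/5$, $2/3$
and $3/4$, and is smaller than $c(\theta)$ in each case.
\end{remark}

\end{document}
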